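\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\eps}{\epsilon}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gev}{\mathcal G}

\begin{document}
\title[Finiteness of traveling wave families]{Sharp regularity for the finiteness of traveling wave families in a channel with Coriolis force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the traveling wave families of the $\beta$-plane equation near a shear flow $u$, with speeds outside the range of $u$. Lin, Wei, Zhang and Zhu found transitional values $\beta_\pm$ at which this number passes from finite to infinite, under spectral or boundary assumptions on $u$. We determine when these assumptions can be dropped. For every flow of Gevrey class $2$, in particular every analytic flow, the number is finite if and only if $\beta_-\le\beta\le\beta_+$. Class $3$ suffices if no extremum is attained at a critical point. Both indices are optimal. In particular, a smooth monotone flow can have infinitely many families. For an arbitrary flow in $H^4$, the same criterion holds for all but finitely many $\beta$.
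\end{abstract}
\maketitle

\section{Introduction}

Large-scale flows on a rotating planet are often modeled by the $\beta$-plane equation
\begin{equation}\label{euler}
\partial_t\omega+(\vec v\cdot\nabla)\omega+\beta v_2=0,\qquad \nabla\cdot\vec v=0,\qquad \omega=\partial_xv_2-\partial_yv_1 .
\end{equation}
We pose it in the channel $(\R/T\mathbf Z)\times[y_1,y_2]$, with $v_2=0$ on the walls. Every shear flow $(u(y),0)$ is a steady solution. When $\beta\neq0$, arbitrarily small neighborhoods of it may contain traveling waves whose speeds lie outside $\Ran(u)$. Such waves obstruct inviscid damping and are candidates for the final states of nearby solutions. They are counted as follows \cite{LWZZ}.

\begin{definition}
A real number $c_0\notin\Ran(u)$ carries a traveling wave family if, for all small $\varepsilon>0$, there is a traveling wave solution of \eqref{euler} with $v_2\not\equiv0$, within distance $\varepsilon$ of $(u,0)$ in $H^3$, whose speed $c_\varepsilon\notin\Ran(u)$ tends to $c_0$ as $\varepsilon\to0$. The number $\theta$ of families is the number of such $c_0$.
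\end{definition}

Let $Z=\{u=u_{\min}\}$ and $Z_*=\{a\in Z:u'(a)=0\}$. With $\inf\emptyset=\infty$, put
\begin{equation}\label{beta}
\beta_+(u)=\inf\Big(\{u''(a):a\in Z\cap(y_1,y_2)\}\cup\{\tfrac98u''(a):a\in Z_*\}\Big)\in[0,\infty]
\end{equation}
and $\beta_-(u)=-\beta_+(-u)$. The symmetry $(u,\beta,c)\mapsto(-u,-\beta,-c)$ of the eigenvalue problem \eqref{RK} below reduces $\beta<0$ to $\beta>0$.

Building on \cite{LYZ}, Lin, Wei, Zhang and Zhu \cite[Theorem 1.2]{LWZZ} proved for $\beta>0$ that $\theta<\infty$ if and only if $\beta\le\beta_+$, when $u$ belongs to a special class $\mathcal K^+$. This class is defined by a global sign condition and contains the cosine jet. Their result for general $u\in H^4$ \cite[Theorem 2.2]{LWZZ} assumes that all critical points are nondegenerate, and it needs more:
\begin{itemize}
\item If $Z_*\neq\emptyset$, it assumes that $u_{\min}$ is not an embedded eigenvalue for a range of wave numbers and of $\beta$ (their condition $(\mathbf E_+)$). The value $\beta=\beta_+$ is left open.
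\item If $Z_*=\emptyset$, it assumes $u(y_1)\ne u(y_2)$ and a condition on the behavior of $u''$ at the walls.
\end{itemize}
Later work treats existence and rigidity of traveling waves near Couette flow \cite{WZZ} and near monotone flows, and classifies their speeds \cite{CLZ}. To our knowledge the assumptions above have not been removed.

We show that whether they can be removed depends on the regularity of $u$, and we find the exact threshold. Write $u\in\Gev^s$ on an interval if $|u^{(k)}|\le C^{k+1}k!^s$ there for all $k\ge0$.

\begin{theorem}\label{thmG}
Let $u\in H^4(y_1,y_2)$, $T>0$ and $\beta>0$. Suppose that $u\in\Gev^2$ near each point of $Z_*$ and $u\in\Gev^3$ near each point of $Z\setminus Z_*$. Then $\theta<\infty$ if and only if $\beta\le\beta_+$.

In particular, for every $u\in\Gev^2([y_1,y_2])$, every $T>0$ and every $\beta\ne0$,
\[
\theta<\infty\quad\Longleftrightarrow\quad\beta_-\le\beta\le\beta_+ .
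\]
\end{theorem}

Neither index can be increased, so the criterion is false for general smooth flows.

\begin{theorem}\label{thmC}
Let $\beta>0$ and $y_1<y_2$. In each of the following cases there are $T>0$ and a flow $u\in\Gev^s([y_1,y_2])$ with the stated properties for which $\theta=\infty$.
\begin{itemize}
\item[(1)] $s>3$, and $u'>0$ on $[y_1,y_2]$. Here $\beta_+=\infty$.
\item[(2)] $s>2$, $u'>0$ on $(y_1,y_2]$, $u'(y_1)=0$ and $u''(y_1)=\beta$. Here $\beta_+=\frac98\beta$.
\item[(3)] $s>2$, and the only critical point of $u$ is an interior minimum at which $u''=\beta$. Here $\beta_+=\beta$.
\end{itemize}
\end{theorem}

Thus the wall condition in \cite{LWZZ} cannot simply be deleted, nor can $(\mathbf E_+)$, and finiteness can fail at $\beta_+$ itself. Such failures are rare, however. Theorem \ref{thmS} below shows that for every $u\in H^4$ the criterion fails for at most finitely many $\beta$. If $Z_*\ne\emptyset$ there are at most three exceptions, and if $Z_*$ contains no wall then $(\mathbf E_+)$ is superfluous.

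Theorems \ref{thmG} and \ref{thmC} are analogous to Pavlov's theorems on nonselfadjoint Schr\"odinger operators \cite{Pav} (see also \cite{BFV}), where quasi-analyticity also decides whether eigenvalues can accumulate. For finiteness results on the Rayleigh equation without rotation, see \cite{RS,Ste}.

Section 2 states the result for Sobolev flows and outlines the proofs. Section 3 treats the transitional value. In Section 4 we exclude oscillation of the eigenvalue branches, and in Section 5 we construct flows for which it occurs. The main theorems are proved in Section 6, and Section 7 gives examples.

\medskip\noindent\textbf{Notation.} From now on $\beta>0$ and $q=u''-\beta$. The constant $C$ may change from line to line, and $A\lesssim B$ means $A\le CB$. In Sections 3, 4 and 6 we normalize $u_{\min}=0$ and write $c=-\eps$. If $\beta_+>0$, every point of $Z_*$ is nondegenerate, so $Z$ is finite. Numbering in \cite{LWZZ} refers to the arXiv version.

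\section{Flows of finite regularity and outline of the proof}

\subsection{Main result for Sobolev flows}

\begin{theorem}\label{thmS}
Let $u\in H^4(y_1,y_2)$ and $T>0$. Then $\theta=\infty$ for all $\beta>\beta_+$, and the set $\mathcal E$ of those $\beta\le\beta_+$ for which $\theta=\infty$ is finite. Moreover:
\begin{itemize}
\item[(1)] If $\beta\in\mathcal E$, then $u''-\beta$ takes both signs in every neighborhood of $Z$.
\item[(2)] If $Z_*\neq\emptyset$, then $\mathcal E\subset u''(Z_*)$ and $\mathcal E\subset\{u''(y_1),u''(y_2),\beta_+\}$. If $Z_*$ is nonempty and contains no wall, then $\mathcal E\subset\{\beta_+\}$.
\end{itemize}
\end{theorem}

Part (1) already gives $\mathcal E=\emptyset$ for the class $\mathcal K^+$, and under the wall conditions of \cite[Theorem 2.2(3)]{LWZZ}. It also gives $\mathcal E\subset\{u''(a)\}$ when $Z=\{a\}$. By Theorem \ref{thmC}, this exception and both kinds of exception in (2) occur. When both walls are noncritical minima, (1) places $\mathcal E$ between $u''(y_1)$ and $u''(y_2)$. We do not decide whether values strictly between them occur.

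\subsection{Outline of the proof}
For $\alpha>0$, let $\Sigma_\alpha$ be the set of real $c\notin\Ran(u)$ for which the Rayleigh--Kuo problem
\begin{equation}\label{RK}
\phi''=\Big(\alpha^2+\frac q{u-c}\Big)\phi,\qquad\phi(y_1)=\phi(y_2)=0
\end{equation}
has a nontrivial solution. All the nonlinear information we need is the counting theorem \cite[Theorem 2.1]{LWZZ}: for $u\in H^4$ and $\beta\ne0$,
\begin{equation}\label{count}
\theta=\sharp\bigcup_{k\ge1}\Sigma_{2\pi k/T}.
\end{equation}
Substituting $\phi=(u-c)F$ gives $\int(u-c)^2(|F'|^2+\alpha^2|F|^2)=\beta\int(u-c)|F|^2$, so $\Sigma_\alpha\subset(-\infty,u_{\min})$. For $c<u_{\min}$, let $\lambda_1(c)<\lambda_2(c)<\cdots$ be the Dirichlet eigenvalues of $-\partial_y^2+q/(u-c)$. They are analytic in $c$, and $c\in\Sigma_\alpha$ means that $\lambda_n(c)=-\alpha^2$ for some $n$.

Let $W(\eps)=\phi(y_2)$, where $\phi$ solves the equation in \eqref{RK} with $c=u_{\min}-\eps$, $\phi(y_1)=0$ and $\phi'(y_1)=1$. This function is holomorphic in $\C\setminus(-\infty,0]$ and has a nonzero limit as $\eps\to+\infty$. Hence $\Sigma_\alpha$ is bounded and can accumulate only at $u_{\min}$. For $\beta\le\beta_+$, only finitely many $k$ and $n$ matter (Section 3). The issue is therefore whether one branch $\lambda_n(c)$ can oscillate about $-\alpha^2$ as $c\to u_{\min}^-$.

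\begin{proposition}\label{fin}
Let $u\in H^4$, $\beta\le\beta_+$ and $\alpha>0$. Then $\Sigma_\alpha$ is finite in each of the following cases.
\begin{itemize}
\item[(A)] $q\ge0$ on a neighborhood of $Z$, or $q\le0$ on a neighborhood of $Z$.
\item[(B)] $Z_*\ne\emptyset$ and $q$ has no zero on $Z_*$.
\item[(C)] $u$ satisfies the Gevrey hypothesis of Theorem \ref{thmG}.
\end{itemize}
\end{proposition}

For (A) and (B) we use the observation from \cite{LWZZ} that oscillation produces infinitely many modes of either signature. We replace the global index count used there by an argument localized at $Z$. Case (A) is a version of the theory of spectral points of type $\pi_\pm$ \cite{AJT}. Case (B) allows both signs and needs boundary layer estimates.

For (C) we use monodromy to expand $W$ in real powers of $\eps$ and powers of $\log\eps$. Either the expansion has a leading term, or $W$ decays too fast to be nonzero. This strategy is familiar from Ilyashenko's work on Dulac's problem \cite{Il}.

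Theorem \ref{thmC} is proved by an iteration over shrinking scales. Each step prescribes many Taylor coefficients of a Weyl function at $u_{\min}$ and creates a new change of sign.

\section{The transitional value}

We use the following local estimate. Its proof involves $u$ only near $a$.

\begin{lemma}[{\cite[Lemma 3.2]{LWZZ}}]\label{loc}
Let $u\in H^4$, $a\in Z$, and $B_a=[a-\delta,a+\delta]\cap[y_1,y_2]$ with $\delta$ small. For $\phi\in H^1_0$ and $\eps>0$ put $E_a=\int_{B_a}\big(|\phi'|^2+\frac{q}{u+\eps}|\phi|^2\big)$. If $\phi(a)=0$, and either $u'(a)\ne0$ or $\beta\le\frac98u''(a)$, then $E_a\ge0$. If $a$ is interior and $\beta\le u''(a)$, then $E_a\ge-C_\delta\|\phi\|^2_{L^2(B_a)}$, with $C_\delta$ independent of $\eps$.
\end{lemma}

The next lemma is proved in \cite{LWZZ} when all critical points are nondegenerate. That assumption is not needed.

\begin{lemma}\label{trans}
Let $u\in H^4$.
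\begin{itemize}
\item[(1)] If $\beta>\beta_+$, then $\lambda_1(c)\to-\infty$ as $c\to0^-$.
\item[(2)] If $\beta\le\beta_+$, there are $C$ and $n_0$ with $\lambda_1(c)\ge-C$ and $\lambda_{n_0}(c)\ge0$ for all $c<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) There are $a\in Z_*$ and $\kappa>u''(a)$ such that either $a$ is interior and $\kappa<\beta$, or $\frac98\kappa<\beta$. Near $a$,
\[
\frac q{u+\eps}\le-\frac{\beta-\kappa}{\kappa(y-a)^2/2+\eps}.
\]
In the first case, use a fixed test function supported near $a$ and not vanishing at $a$. In the second case, $\mu=2(\beta-\kappa)/\kappa>\frac14$. Since Hardy's constant is optimal, there is $h\in C_c^\infty(0,1)$ with $\int h'^2<\mu\int h^2/x^2$. Testing with $h(|y-a|/\delta)$ on one side of $a$ gives $\limsup_{c\to0^-}\lambda_1(c)\le-C^{-1}\delta^{-2}$ for all small $\delta$.

(2) Take the intervals $B_a$ disjoint. Outside them $q/(u+\eps)\ge-C_0$ for some $C_0>0$. Each $a\in Z$ is either a wall, where $\phi(a)=0$, or an interior point with $\beta\le u''(a)$. Summing the bounds of Lemma \ref{loc} gives $\lambda_1\ge-C$. Now cut the complement of the $B_a$ into intervals of length at most $\pi/\sqrt{C_0}$. The quadratic form is nonnegative on functions that vanish on $Z$ and at the ends of these intervals. They form a fixed subspace of finite codimension.
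\end{proof}

\section{Excluding oscillation of the eigenvalue branches}

In this section we prove Proposition \ref{fin}. We assume $\beta\le\beta_+$ and, for contradiction, that $\Sigma_\alpha$ is infinite.

\subsection{The case of one sign}
Let $\mathcal H=L^2(|q|\,dy)$ and $[\xi,\eta]=\int q\xi\bar\eta\,dy$. Let $G=(-\partial_y^2+\alpha^2)^{-1}$ with Dirichlet conditions, and set
\[
A\xi=u\xi+G(q\xi).
\]
The map $\xi\mapsto G(q\xi)$ is bounded from $\mathcal H$ to $H^2\cap H^1_0$, hence compact into $C^1$. The operator $A$ is bounded on $\mathcal H$ and symmetric for $[\cdot,\cdot]$. Its negative eigenvalues are exactly the points of $\Sigma_\alpha$, through $\xi=\phi/(u-c)$ and $\phi=-G(q\xi)$.

\begin{lemma}\label{X}
For each $\sigma\in\{\pm1\}$ there are eigenvectors $\xi_j$ of $A$, with distinct eigenvalues $-\eps_j\to0^-$, whose closed span $X$ satisfies $AX\subset X$ and $\sigma[\xi,\xi]\le0$ for all $\xi\in X$.
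\end{lemma}

\begin{proof}
By Lemma \ref{trans}(2), some $\lambda_n$ takes the value $-\alpha^2$ at infinitely many points. At two consecutive such points $\lambda_n'$ cannot have the same strict sign. For an $L^2$-normalized eigenfunction,
\[
\lambda_n'(c)=\int \frac{q\phi^2}{(u-c)^2}\,dy=[\xi,\xi].
\]
So infinitely many eigenvectors satisfy $\sigma[\xi_j,\xi_j]\le0$. By symmetry they are mutually $[\cdot,\cdot]$-orthogonal, and the inequality extends to their closed span.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fin}(A)]
Choose $\sigma$ with $\sigma q\ge0$ near $Z$. Suppose that $\eta_j\in X$ are unit vectors with $\eta_j\rightharpoonup0$ and $A\eta_j\to0$. By compactness $u\eta_j\to0$, so the mass of $\eta_j$ concentrates on $Z$. Then $\sigma[\eta_j,\eta_j]\to1$, contrary to Lemma \ref{X}.

There is thus no such sequence, which means that $A|_X$ has closed range and finite-dimensional kernel. For such a semi-Fredholm operator, $\dim\ker(A|_X-c)$ is constant for small $c\ne0$ \cite[Theorem IV.5.31]{Kato}. It is positive at $c=-\eps_j$. Hence all small $c<0$ lie in $\Sigma_\alpha$, which is impossible.
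\end{proof}

\subsection{The case of a critical minimum}
Call the components of $(y_1,y_2)\setminus Z$ \emph{blocks}. If $Z_*\neq\emptyset$, every block has an endpoint $a\in Z_*$. With $x=|y-a|$ we have $x^2(\alpha^2+q/u)=\nu(\nu-1)+O(x)$, where
\begin{equation}\label{nu}
\nu=\frac12+\Big(\frac94-\frac{2\beta}{u''(a)}\Big)^{1/2}\in\Big[\frac12,2\Big).
\end{equation}
Note that $\nu-1$ has the sign of $q(a)$. Since the error $O(x)$ is integrable against $dx/x$ even with logarithmic weights, the limiting equation $\psi''=(\alpha^2+q/u)\psi$ has the usual Frobenius asymptotics. There is a \emph{principal solution} with $\psi\sim x^\nu$ and $\psi_x\sim\nu x^{\nu-1}$. Every independent solution is asymptotic to a nonzero multiple of $x^{1-\nu}$, or of $x^{1/2}\log x$ if $\nu=\frac12$.

\begin{lemma}\label{layer}
Let $(a,b)$ be a block, where $a$ is a wall, $a,b\in Z_*$ and $q(a)<0<q(b)$. Let $\phi\not\equiv0$ solve the equation in \eqref{RK} with $\phi(a)=0$, and let $\xi=\phi/(u+\eps)$. For small fixed $\delta>0$, the quantities $P=\int_a^{a+\delta}|q|\xi^2$ and $P'=\int_{a+\delta}^b|q|\xi^2$ satisfy $P/P'\to0$ as $\eps\to0^+$.
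\end{lemma}

\begin{proof}
Take $a=0$. Let $\psi$ and $\chi$ be the principal solutions at $0$ and $b$, with exponents $\nu<1$ and $\nu_b>1$. Choose $\delta$ so that $\psi>0$ and $\alpha^2+q/(u+\eps)<0$ on $(0,\delta]$ for small $\eps$. The Wronskian $w=\phi'\psi-\phi\psi'$ satisfies
\[
w(0^+)=0,\qquad w'=-\frac{\eps q\phi\psi}{u(u+\eps)},\qquad(\phi/\psi)'=w/\psi^2 .
\]
Hence, if $\phi'(0)>0$, the ratio $\phi/\psi$ is positive and increasing on $(0,\delta]$. Normalize $\phi(\delta)=\psi(\delta)$. Then $0<\phi\le\psi$, and $\phi\gtrsim y$ by concavity. For $w_0=w(\delta)$ this gives
\begin{equation}\label{w0}
w_0\ge\eps P,\qquad w_0\gtrsim\eps\int_{\sqrt\eps}^{2\sqrt\eps}y^{\nu-3}dy\gtrsim\eps^{\nu/2}.
\end{equation}
For fixed $x>0$ we have $w\ge w_0-C_x\eps$ on $[x,\delta]$, while $\int_x^\delta w\psi^{-2}\le1$. Since $\int_0^\delta\psi^{-2}=\infty$, it follows that $w_0\to0$.

Next let $\tilde w=\phi'\chi-\phi\chi'$. Then
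\[
\tilde w(\delta)=(\psi'\chi-\psi\chi')(\delta)+w_0\,\chi(\delta)/\psi(\delta).
\]
Whether or not $\chi$ is proportional to $\psi$, we get $|\tilde w(\delta)|\gtrsim w_0$ for small $\eps$. As $\nu_b>1$, we have $\tilde w(b^-)=0$, so $\tilde w(\delta)=\eps\int_\delta^bq\xi\chi/u$.

On $[\delta,b-\sqrt\eps]$, use $|\chi/u|\lesssim(b-y)^{-1}$ and the Cauchy--Schwarz inequality. On $[b-\sqrt\eps,b]$, the equation rescaled to unit length has bounded coefficients. Thus $|\xi|\lesssim\eps^{-1/4}\sqrt{P'}$ there, while $\chi/u$ is integrable. Altogether $w_0\lesssim\eps^{3/4}\sqrt{P'}$. By \eqref{w0},
\[
P'\gtrsim w_0^2\eps^{-3/2}\gtrsim P\,\eps^{(\nu-1)/2},
\]
and $\nu<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fin}(B)]
Any $e\in\ker A$ equals $\phi/u$, where $\phi=-G(qe)\in C^1$ solves the limiting equation on each block. Near $Z_*$ we have $|q|\gtrsim1$, so $\phi/u$ is square integrable there. Hence on each block $\phi$ is a multiple of the principal solution at a critical endpoint $a$, and it vanishes if $q(a)<0$. In particular $\ker A$ has finite dimension.

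Let $\sigma=1$ if $q>0$ at some point of $Z_*$, and $\sigma=-1$ otherwise. Take $X$ and $\xi_j$ from Lemma \ref{X}. Let $\Pi$ be the orthogonal projection onto $X\cap\ker A$, and let $\eta_j\in X$ be the normalization of $\xi_j-\Pi\xi_j\neq0$. Then $e_j:=(A+\eps_j)\eta_j$ lies in $\ker A$, and
\begin{equation}\label{eta}
(u+\eps_j)\eta_j=e_j-g_j,\qquad g_j=G(q\eta_j),\qquad\|g_j\|_{C^1}\le C .
\end{equation}

\emph{Step 1: $\|e_j\|=o(\sqrt{\eps_j})$.} On a given block write $e_j=t_j\psi/u$, with $\psi$ principal at a critical endpoint $a$. Let $J$ be the part of the block where $\sqrt{\eps_j}\le|y-a|\le2\sqrt{\eps_j}$. By \eqref{eta}, $\|e_j-g_j(a)\|_{L^2(J)}\lesssim\eps_j^{3/4}$. Since $\psi/u\sim Cx^{\nu-2}$ and $\nu\neq2$, the distance in $L^2(J)$ from $\psi/u$ to the constants is $\gtrsim\eps_j^{\nu/2-3/4}$. Therefore $|t_j|\lesssim\eps_j^{(3-\nu)/2}=o(\sqrt{\eps_j})$.

\emph{Step 2: $\eta_j$ concentrates on $Z_*$.} By Step 1, every weak limit of $\eta_j$ lies in $X\cap\ker A$. It is also orthogonal to this space. So $\eta_j\rightharpoonup0$ and $g_j\to0$ in $C^1$. By \eqref{eta}, $\eta_j\to0$ in $\mathcal H$ away from $Z$. Near a noncritical wall $a\in Z$ we have $|e_j|=o(\sqrt{\eps_j})$ and $|g_j|=o(1)|y-a|$. Hence
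\[
|\eta_j|\le\frac{o(\sqrt{\eps_j})}{|y-a|+\eps_j}+o(1)
\]
there, which tends to $0$ in $L^2$.

\emph{Step 3: there is no concentration where $\sigma q<0$.} Suppose $a\in Z_*$ and $\sigma q(a)<0$. Then $\sigma=1$. Since $\beta\le\beta_+$, we have $q>0$ at all interior points of $Z$, so $a$ is a wall. The other end $b$ of the adjacent block lies in $Z_*$ and has $q(b)>0$. Indeed, either $b$ is interior, or there is only one block and $b$ is the point responsible for $\sigma=1$. Elements of $\ker A$ vanish on this block, so there $\eta_j$ is a multiple of $\xi_j$. By Lemma \ref{layer}, reflected if $a=y_2$, the mass of $\eta_j$ near $a$ tends to $0$.

Steps 2 and 3 give $\sigma[\eta_j,\eta_j]\to1$, contrary to Lemma \ref{X}.
\end{proof}

\subsection{The case of Gevrey flows}
For $a\in Z$, let $m=m_a\in\{1,2\}$ be the order of the zero of $u$ at $a$. The hypothesis says that $u\in\Gev^{1+2/m}$ near $a$.

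We repeatedly use the following bound. Suppose $\phi''=V\phi$ along a path, and let $0<\ell\le C$ be a $1$-Lipschitz function of arclength. Gronwall's inequality for $|\phi|+\ell|\phi'|$ shows that the transfer matrix between any two points of the path has norm at most
\begin{equation}\label{gron}
\frac C{\min\ell}\,\exp\int\Big(\frac2\ell+\ell|V|\Big).
\end{equation}

Let $N$ run over large powers of $2$. Let $p_{a,N}$ be the Taylor polynomial of $u$ at $a$ of degree $N$, and let $\rho_{a,N}=\eta N^{-2/m}$. Near $a$ we have $|u^{(k)}|/k!\le C^{k+1}k^{2k/m}$. So for small fixed $\eta$,
\[
|u^{(k)}|\rho_{a,N}^k/k!\le Ce^{-2k}\qquad(k\le2N).
\]
Consequently, for $|y-a|\le\rho_{a,N}$ and $i\le2$,
\begin{equation}\label{tay}
\begin{gathered}
|p_{a,N}'''|\le C,\qquad|\partial_y^i(p_{a,2N}-p_{a,N})|\le e^{-N}|y-a|^3,\\
|\partial_y^i(u-p_{a,N})|\le e^{-N}|y-a|^3 .
\end{gathered}
\end{equation}
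The first two bounds hold also for complex $y$. Define $(u_N,q_N)=(p_{a,N},p_{a,N}''-\beta)$ on the intervals $|y-a|\le\rho_{a,N}$, and $(u_N,q_N)=(u,q)$ elsewhere.

An \emph{$N$-model} is a pair $(v,g)$ of complex measurable functions that equals $(u,q)$ outside these intervals and satisfies
\[
\Big|v-\frac{u^{(m)}(a)}{m!}(y-a)^m\Big|\le C_0|y-a|^{m+1},\qquad|g-q(a)|\le C_0|y-a|
\]
inside them. We also require that on $|y-a|\le\rho_{a,2N}$ the pair extends holomorphically to the closed disc, with the same bounds. By \eqref{tay} we can fix $C_0$ so that
\begin{equation}\label{tau}
(u_N,q_N)+\tau(u_{2N}-u_N,\,q_{2N}-q_N),\qquad\tau\in\C,\ |\tau|\le e^N,
\end{equation}
are $N$-models. A model has a function $W$, defined with the potential $\alpha^2+g/(v+\eps)$. Let $W_N$ be that of $(u_N,q_N)$.

\begin{lemma}\label{mono}
There are $b,C>0$ and a finite set $\Gamma\subset\R$ of numbers distinct modulo $1$, all independent of $N$, such that the function $W$ of any $N$-model satisfies
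\[
W(z^2)=\sum_{\gamma\in\Gamma}z^\gamma\,\Phi_\gamma(z,\log z),\qquad0<z\le b/N .
\]
Here $\Phi_\gamma(z,L)$ is holomorphic for $|z|\le b/N$ and $L\in\C$, and $|\Phi_\gamma|\le N^Ce^{C|L|}$. Its $k$-th Taylor coefficient in $z$ is a polynomial in $L$ of degree at most $C(k+1)$. For the models \eqref{tau}, $\Phi_\gamma$ is holomorphic in $\tau$.
\end{lemma}

\begin{proof}
Outside the intervals $|y-a|\le\rho_{a,2N}$ we have $|v+z^2|\gtrsim\dist(y,Z)^2$ for complex $|z|\le b/N$, if $b$ is small. By \eqref{gron} with $\ell=\dist(y,Z)$, the transfer matrices across this region are $O(N^C)$. They are holomorphic in $z$.

It remains to treat each side of each $a\in Z$. Put $\rho=\rho_{a,2N}$, $y=a\pm\rho x$ and $\zeta=z^{2/m}/\rho$. Then $|\zeta|\le\zeta_0$, with $\zeta_0$ as small as we wish. The equation becomes $\phi_{xx}=V\phi$ with
\[
V=\rho^2\alpha^2+\frac{\rho^{2-m}g}{k_ax^m(1+O(\rho x))+\zeta^m},\qquad k_a=\frac{|u^{(m)}(a)|}{m!}>0 .
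\]
For $\zeta=|\zeta|e^{it}$, $t\in\R$, consider the path that follows the ray $\arg x=t$ from $0$ to the unit circle, and then follows the circle through the angle $-t$ to $x=1$. On this path, and on nearby rays, the denominator has modulus $\gtrsim|x|^m+|\zeta|^m$. Hence $|V|\lesssim(|x|+|\zeta|)^{-2}$.

The transfer matrix $\mathsf T(\zeta)$ along the path is therefore holomorphic on the universal cover of the punctured disc. By \eqref{gron}, it is $O(|\zeta|^{-C})$ for $|t|\le\pi$. Moreover,
\[
\mathsf T(e^{2\pi i}\zeta)=\mathsf M(\zeta)\mathsf T(\zeta),
\]
where $\mathsf M$ is the transfer matrix once clockwise around the unit circle. The matrix $\mathsf M$ is holomorphic at $\zeta=0$, with $\|\mathsf M(0)\|\le C$ and $\|\mathsf M(\zeta)-\mathsf M(0)\|\le C|\zeta|$.

For $\zeta=0$ the origin is a regular singular point. Its exponents are $0,1$ if $m=1$, and $\nu,1-\nu$ from \eqref{nu} if $m=2$. They are real and independent of the model. Choose one real $\sigma$ for each distinct eigenvalue $e^{2\pi i\sigma}$ of $\mathsf M(0)$. On small fixed circles around these $\sigma$, put
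\[
\mathsf E_\sigma(\zeta,L)=\oint e^{(\mu-\sigma)L}e^{2\pi i\mu}\big(e^{2\pi i\mu}-\mathsf M(\zeta)\big)^{-1}d\mu .
\]
If $\zeta_0$ is small, the resolvent is uniformly bounded on these circles, so $\|\mathsf E_\sigma\|\le Ce^{|L|}$. The $k$-th Taylor coefficient in $\zeta$ of the integrand has a pole at $\mu=\sigma$ of order at most $2k+2$. So the $k$-th coefficient of $\mathsf E_\sigma$ is a polynomial in $L$ of degree at most $2k+1$.

By the holomorphic functional calculus, $\sum_\sigma e^{\sigma L}\mathsf E_\sigma=e^{L\mathsf B}$, where $\mathsf B(\zeta)$ is bounded and holomorphic and $e^{2\pi i\mathsf B}=\mathsf M$. Thus $\zeta^{-\mathsf B}\mathsf T$ is single valued and $O(|\zeta|^{-C})$. For a fixed integer $n$, the matrix $\mathsf H=\zeta^n\zeta^{-\mathsf B}\mathsf T$ is then holomorphic and uniformly bounded in the disc, and
\[
\mathsf T=\sum_\sigma\zeta^{\sigma-n}\,\mathsf E_\sigma(\zeta,\log\zeta)\,\mathsf H(\zeta).
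\]
The inverse of $\mathsf T$ has the same entries up to sign, because $\det\mathsf T=1$. Now substitute $\zeta=z^{2/m}/\rho$, multiply the transfer matrices, and merge exponents that differ by integers by absorbing nonnegative powers of $z$. Every step is holomorphic in $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fin}(C)]
Let $\mathbb D=\{z:\operatorname{Re}(1/z)\ge1\}$. We take $z\in\mathbb D$ small.

\emph{Step 1: approximation.} The distance $d$ from $z^2$ to $(-\infty,0]$ is at least $|z|^3$. Take $\ell=\dist(y,Z)+\sqrt d$, and let $v=u$ or $v=u_N$. Note that $v\ge0$. The set $\{\dist(y,Z)\le\sqrt d\}$ contributes $O(1)$ to $\int\ell/|v+z^2|$. In the rest of a fixed neighborhood of $Z$ we have $\ell\lesssim|v'|$, and $v$ has a bounded number of monotone pieces. So this part contributes at most
\[
C\int_0^C\frac{dt}{|t+z^2|}\lesssim\log\frac1d .
\]
By \eqref{gron}, all transfer matrices of both equations are $O(|z|^{-C})$. By \eqref{tay}, the two potentials differ by $O(e^{-N}d^{-2})$. Duhamel's formula gives
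\begin{equation}\label{appr}
|W(z^2)-W_N(z^2)|\le e^{-N}|z|^{-C}.
\end{equation}

\emph{Step 2: the expansion.} Let $\varphi^N_{\gamma,k}(L)$ be the Taylor coefficients given by Lemma \ref{mono} for $W_N$. They are the coefficients of the asymptotic expansion of $W_N(z^2)$ in the functions $z^{\gamma+k}(\log z)^i$, so they are unique. In particular, $(u_{2N},q_{2N})$ has the same coefficients whether it is regarded as an $N$-model or as a $2N$-model. Schwarz's lemma in $\tau$, applied to \eqref{tau}, and Cauchy's estimate give
\[
|\varphi^{2N}_{\gamma,k}-\varphi^N_{\gamma,k}|\le2e^{-N}N^Ce^{C|L|}(N/b)^k .
\]
Hence $\varphi^N_{\gamma,k}$ converges to a polynomial $\varphi_{\gamma,k}$. Summing over $N,2N,4N,\dots$ shows that $|\varphi_{\gamma,k}-\varphi^N_{\gamma,k}|$ obeys a bound of the same form when $k\le N/2$.

Since $u_N\ge0$, the formula of Lemma \ref{mono} for $W_N$ extends analytically to $\operatorname{Re}z>0$, $|z|\le b/N$. Combining it with \eqref{appr}, we obtain
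\begin{equation}\label{exp}
\Big|W(z^2)-\sum_{\gamma}\sum_{k<n}\varphi_{\gamma,k}(\log z)z^{\gamma+k}\Big|\le|z|^{-C}\Big(e^{-N}+\Big(\frac{N|z|}b\Big)^n\Big)
\end{equation}
for $z\in\mathbb D$, $N|z|\le b/2$ and $n\le N/2$. The constant $C$ is independent of $n$ and $N$.

\emph{Step 3: conclusion.} Suppose that some $\varphi_{\gamma,k}\neq0$. Fix a large $n$, let $z>0$, and take $N$ comparable to $z^{-1/2}$. The error in \eqref{exp} is $O(z^{n/2-C})$. So $W(z^2)$ is asymptotic to a nonzero multiple of some $z^{\gamma+k}(\log z)^i$, and it has no zeros near $0$. Then $\Sigma_\alpha$ is finite.

Otherwise take $b/4<N|z|\le b/2$ and $n=N/2$. This gives $|W(z^2)|\le e^{-1/(C|z|)}$ for all small $z\in\mathbb D$. The function $p\mapsto W(p^{-2})$ is thus holomorphic and $O(e^{-|p|/C})$ in the whole half-plane $\operatorname{Re}p\ge1$. Such a function vanishes identically \cite[\S5.8]{Tit}. But $W\not\equiv0$.
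\end{proof}

\section{Flows with infinitely many real eigenvalues}

Fix $\beta>0$, $m\in\{1,2\}$ and $s>1+2/m$. Choose $s_0>1$ and $0<\vartheta<\frac12$ with $s_0+1/(m\vartheta)<s$. For a large number $K$, put
\[
\Lambda=\lceil K^\vartheta\rceil,\qquad\varkappa=(e^{23}K)^{-1/m},\qquad s_1=\frac{\log(1/\varkappa)}{\log\Lambda}.
\]
With the absolute constant $C_1$ of Lemma \ref{lin} below, we fix $K$ so large that
\begin{equation}\label{K}
\Lambda\ge30,\qquad4C_1\Lambda\le\sqrt K,\qquad s_0+s_1\le s .
\end{equation}
Constants $C_K$ may depend on $K$, but not on the scale $\ell$ or the integers $M,N$ below.

\subsection{Perturbation at one scale}
A \emph{profile at scale $\ell$} consists of a wall $a$ and a function $u$ on $(-\infty,y_2]$, locally in $\Gev^{s_0}$, such that:
\begin{itemize}
\item $u''=\beta$ on a neighborhood of $(-\infty,a+\ell]$, and $u'>0$ on $(a,y_2]$;
\item $u'(a)>0$ if $m=1$, and $u'(a)=0$ if $m=2$.
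\end{itemize}
Fix $\alpha>0$. Let $\phi$ solve the equation in \eqref{RK} with $\phi(y_2)=0$ and $\phi'(y_2)=1$, where $q/(u-c)$ is read as $0$ wherever $q=0$. The Weyl function $F(c)=\phi(a)/\phi'(a)$ is meromorphic off $u(\operatorname{supp}q)$. Its real zeros below $u(a)$ belong to $\Sigma_\alpha$ for the channel $[a,y_2]$.

With $r=u(a+\ell)-u(a)$, we rescale by
\[
y=a+\ell x,\qquad u=u(a)+rU(x),\qquad c=u(a)+rz,\qquad f(z)=F(c)/\ell .
\]
For $x\le1$ we have $U=(1-\tau)x+\tau x^2$, where $\tau=\beta\ell^2/(2r)$. If $m=2$ then $\tau=1$. If $m=1$ we require $\tau\le\frac1{10}$. We also require $\ell\le\ell_K$, a small constant depending on $K$ and $\alpha$.

Call a real function $Q\in\Gev^{s_0}$ \emph{admissible} if it is supported in $\{0<x<1:U(x)>1/K\}$. For small admissible $Q$, replace $U$ by
\[
U_Q(x)=U(x)+\int_x^\infty(t-x)Q(t)\,dt .
\]
This adds $Q$ to $U''$ and changes nothing for $x\ge1$. Put the wall at $x_Q=0$ if $m=1$, and at the new vertex $x_Q=\frac12\int Q$ if $m=2$. Let $f_Q$ be the new Weyl function in the same scaled variables. Define
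\[
\Omega=\{w:\dist(w,[0,K])<1\},\qquad D=\{z:1/z\notin\Omega\}\cup\{0\}.
\]
Then $\{|z|\le1/(2K)\}\subset D\subset\{|z|\le1\}$, and $D$ has distance at least $1/(2K^2)$ from $[1/K,1]$. We write $\|\cdot\|_D$ for the supremum norm on $D$.

The function $H=\phi/\phi_x$ solves the Riccati equation
\[
H_x=1-\Big(\alpha^2\ell^2+\frac Q{U_Q-z}\Big)H^2\qquad(x\le1).
\]
The value $H(1)$ does not depend on $Q$, and $f_Q=H(x_Q)$. For $f=0$ and $Q=0$ the solution is $S/S'$, where $S=\sinh(\alpha\ell x)/(\alpha\ell)$. The variational equation at this solution is $(S'^2\,\delta H)_x=-QS^2/(U-z)$.

Suppose $f$ is holomorphic near $D$, and $\|f\|_D$ and $\|Q\|_\infty$ are small. By smooth dependence of the solution on the data, $f_Q$ is holomorphic near $D$ and continuous in $Q$, and
\begin{equation}\label{nonlin}
\begin{gathered}
\|f_Q-f-\mathcal TQ\|_D\le C_K(\|f\|_D+\|Q\|_\infty)^2,\\
\text{where}\quad\mathcal TQ(z)=\int\frac{QS^2}{U-z}\,dx+x_Q .
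\end{gathered}
\end{equation}

The next lemma inverts $\mathcal T$ to order $M$. The factor $1/\sqrt K$ in the exponent is what permits every $\vartheta<\frac12$.

\begin{lemma}\label{lin}
There is an absolute constant $C_1$ with the following property. For each $M\ge1$ there is a linear map $R$ of finite rank, sending functions $g$ holomorphic near $D$ and real on $\R$ to admissible functions, such that $\mathcal TRg=g+O(z^M)$ at $z=0$ and
\[
\|\partial_x^kRg\|_\infty\le C_K^{k+1}k!^{s_0}e^{C_1M/\sqrt K}\|g\|_D\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
We use the variable $w=1/U(x)$. Fix $\chi\in\Gev^{s_0}$ supported in $(1,K)$, with $0\le\chi\le1$ and $\chi=1$ on $[2,K-1]$. Let $J=\lceil M/(\sqrt K\log2K)\rceil$, and let $\mathcal P$ be the real span of the powers $w^k$ with $-J\le k<M$.

The Green function of $\C\setminus[2,K-1]$ with pole at infinity is $O(K^{-1/2})$ on $\overline\Omega$. So the Bernstein--Walsh and Nikolskii inequalities bound a polynomial of degree at most $n$ on $\overline\Omega$ by $Cne^{Cn/\sqrt K}$ times its norm in $L^2(2,K-1)$. Applying this to $w^JP$ costs a further factor $(2K)^J$ on $|w|\ge\frac12$. We obtain
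\begin{equation}\label{BW}
\sup_{w\in\overline\Omega,\ |w|\ge1/2}|P(w)|\le C_Ke^{C_2M/\sqrt K}\|P\|_{L^2(\chi\,dw)}\qquad(P\in\mathcal P),
\end{equation}
with $C_2$ absolute. Define $P_g\in\mathcal P$ by
\[
\int\chi P_gP\,dw=\frac1{2\pi i}\oint_{\partial\Omega}P(w)\,g(1/w)\,\frac{dw}w\qquad\text{for all }P\in\mathcal P .
\]
Thus $\int\chi P_gw^k\,dw$ is the $k$-th Taylor coefficient of $g$ for $0\le k<M$, and it is zero for $-J\le k<0$. Using \eqref{BW} twice,
\[
|P_g|\le C_Ke^{2C_2M/\sqrt K}\|g\|_D
\]
on a fixed complex neighborhood of $[1,K]$. Put $R_0g=\chi(w)P_g(w)\,wU'/S^2$. By Cauchy's estimates, $R_0$ satisfies the asserted derivative bounds with exponent $2C_2$. Also,
\[
\int\frac{(R_0g)S^2}{U-z}\,dx=\int\frac{\chi P_g}{1-zw}\,dw=g+O(z^M).
\]
For $m=1$ we take $R=R_0$.

For $m=2$ we must also account for the motion of the wall. Here $w=x^{-2}$, and
\[
x^2/S^2=1+\sum_{k\ge1}b_k(\alpha\ell)^{2k}w^{-k},\qquad|b_k|\le C .
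\]
The negative moments of $\chi P_1$ vanish up to order $J$. Hence
\[
\int R_01\,dx=\int\chi P_1\frac{x^2}{S^2}\,dw=1+O\Big(C_K\big(\alpha^2\ell^2(2K)^{2C_2}\big)^J\Big).
\]
This is nonnegative if $\ell_K$ is small, so $x_{R_01}\ge0$. Then
\[
Rg=R_0g-\frac{x_{R_0g}}{1+x_{R_01}}\,R_01
\]
has the required properties, with $C_1=4C_2$.
\end{proof}

Call a profile \emph{$N$-flat} if $f$ is holomorphic near the closed unit disc and $|f|\le e^{-20N}$ on that disc.

\begin{lemma}\label{step}
There is $N_0=N_0(K)$ with the following property. Suppose a profile at scale $\ell$ is $N$-flat, where $N\ge N_0$ is an integer. Let $M=\Lambda N$, and choose a sign $\pm$. Then there is an admissible $Q$ such that:
\begin{itemize}
\item[(i)] $\|\partial_x^kQ\|_\infty\le C_K^kk!^{s_0}e^{-18N}$ for all $k\ge0$;
\item[(ii)] $f_Q$ is holomorphic and $|f_Q|\le2$ for $|z|\le1/(2K)$, and $\pm f_Q(-\frac1{100K})\ge e^{-8M}$;
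\item[(iii)] the perturbed flow is an $M$-flat profile at scale $\varkappa\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let
\[
\Theta(z)=\frac{Kz}{2(1+\sqrt{1-Kz})^2}=\frac12\cdot\frac{1-\sqrt{1-Kz}}{1+\sqrt{1-Kz}} .
\]
It is holomorphic off $[1/K,\infty)$, hence near $D$, and $|\Theta|\le\frac12\min(1,K|z|)$. Let $g$ be the one of $\Theta^M$ and $-\Theta^M$ that has the chosen sign at $z_*=-1/(100K)$. Then $\|g\|_D\le2^{-M}\le e^{-20N}$.

Take $R$ from Lemma \ref{lin}, with $2M$ in place of $M$. By \eqref{K}, its norm into $L^\infty$ is at most $e^N$ when $N_0$ is large. If $\|Q\|_\infty\le e^{-18N}$, then \eqref{nonlin} gives
\[
\|g-f_Q+\mathcal TQ\|_D\le3e^{-20N}.
\]
So the map $Q\mapsto R(g-f_Q+\mathcal TQ)$ sends the ball of radius $e^{-18N}$ in the range of $R$ into itself. By Brouwer's theorem it has a fixed point. This $Q$ satisfies (i), and $f_Q=g+O(z^{2M})$.

Since $\|f_Q-g\|_D\le1$, Schwarz's lemma gives
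\[
|f_Q-g|\le(2K|z|)^{2M}\qquad\text{for }|z|\le1/(2K).
\]
At $z_*$ we have $|g|\ge900^{-M}$, while the error is at most $2500^{-M}$. This proves (ii).

The same bound gives $|f_Q|\le e^{-22M}$ for $|z|\le e^{-22}/K$. The interval $[x_Q,x_Q+\varkappa]$ lies to the left of $\operatorname{supp}Q$. The new value $\tilde r$ of $r$ satisfies $\frac12\varkappa^m\le\tilde r/r\le\frac{11}{10}\varkappa^m$, and the minimum moves by $O(re^{-18N})$. Hence the new unit disc lies in $|z|\le e^{-22}/K$. On it the new scaled Weyl function is bounded by $e^{-22M}/\varkappa\le e^{-20M}$. Monotonicity persists because $Q$ is small. If $m=1$, then $\tau$ decreases. This proves (iii).
\end{proof}

\subsection{The initial profile}

\begin{lemma}\label{base}
For $m=1,2$ there are $y_2$, $\alpha>0$ and an $N_0$-flat profile.
\end{lemma}

\begin{proof}
Let $m=2$. Choose $u$ locally in $\Gev^{s_0}$, equal to $\beta y^2/2$ for $y\le1$, bounded and with $u'>0$ on $(0,\infty)$, and concave for $y\ge2$. Then $q/u\le-C^{-1}$ on $[2,\infty)$. So for large $y_2$, the operator $-\partial_y^2+q/u$ on $[0,y_2]$ has a negative Dirichlet eigenvalue $-\alpha^2$. With $a=0$ we get $F(0)=0$. At a small scale $\ell$, therefore, $|f|\lesssim r/\ell\lesssim\ell$ on the unit disc.

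For $m=1$ we need a double zero. Start from the profile just constructed, at a small scale $\ell$. Use Lemma \ref{lin}, in the case $m=2$ and with $M=2$, to define $Q=R(t_0+t_1z)$. Place the wall at $x_Q+\ell$, where the slope is positive. The new Weyl function is $\hat f=H(x_Q+\ell)$, and the new minimum is at $\hat z=U_Q(x_Q+\ell)=O(|t_0|+|t_1|+\ell)$. By \eqref{nonlin},
\[
\big(\hat f(\hat z),\hat f'(\hat z)\big)=(t_0,t_1)+O(\ell+t_0^2+t_1^2).
\]
For small $\ell$, Brouwer's theorem gives $(t_0,t_1)$ at which the left side vanishes. We now have a flow with $u'(a)>0$, with $u''=\beta$ near $a$, and with $F(c)=O((c-u(a))^2)$. At a new small scale $\ell'$ it has $\tau=O(\ell')$ and $|f|=O(\ell')$.
\end{proof}

\subsection{The limiting flow}

\begin{proposition}\label{constr}
There are $\alpha>0$, a channel $[a,y_2]$ and a flow $u\in\Gev^s([a,y_2])$ for which $\Sigma_\alpha$ is infinite and which has the following properties: $u'>0$ on $(a,y_2]$; $u''-\beta$ vanishes to infinite order at $a$; $u'(a)>0$ if $m=1$; and $u'(a)=0$ if $m=2$.
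\end{proposition}

\begin{proof}
Start from Lemma \ref{base} and apply Lemma \ref{step} repeatedly, with the sign $(-1)^n$ at step $n$. This gives $N_n$-flat profiles $(u_n,a_n)$ at scales $\ell_n$, where $N_n=\Lambda^nN_0$ and $\ell_n=\varkappa^n\ell_0$. Let $F_n$ be their Weyl functions and $Q_n$ the perturbations.

The $n$-th step adds the bump $r_n\ell_n^{-2}Q_n((y-a_n)/\ell_n)$ to $u''$. These bumps have disjoint supports, which accumulate only at $a=\lim a_n$. Since $\ell_n^{-1}\lesssim N_n^{s_1}$, the $k$-th derivative of the $n$-th bump is bounded by
\[
C^{k+1}k!^{s_0}N_n^{s_1(k+2)}e^{-18N_n}\le C^{k+1}k!^{s_0+s_1}e^{-N_n}.
\]
So $u_n$ converges to some $u\in\Gev^s$, and $u''-\beta$ is flat at $a$. We have $u=u_n$ on $[a_n+\ell_n,y_2]$, so $u'>0$ on $(a,y_2]$. If $m=2$, then $u'(a)=\lim u_n'(a_n)=0$. If $m=1$, step $n$ multiplies $u'(a)$ by $1+O(e^{-18N_n})$, so $u'(a)>0$.

Put $c_n=u_n(a_n)-r_n/(100K)$. Since $|u(a)-u_n(a_n)|\lesssim r_ne^{-18N_n}$, for large $n$ the points $c_n$ increase to $u(a)$. Moreover, $[c_n,c_{n+1}]$ lies in the disc $|z|\le1/(2K)$ of step $n$. By Lemma \ref{step}(ii),
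\[
|F_{n+1}|\le2\ell_n\ \text{ on }[c_n,c_{n+1}],\qquad(-1)^nF_{n+1}(c_n)\ge\ell_ne^{-8N_{n+1}} .
\]

For $c\in[c_n,c_{n+1}]$ we compare the ratios $h=\phi/\phi'$ for $u_{n+1}$ and for $u$. They agree at $y=a_{n+1}+\ell_{n+1}$. On $|y-a_{n+1}|\le\ell_{n+1}$, the first solves $h'=1-\alpha^2h^2$ and is $O(\ell_n)$. The equation of the second has the extra term $-qh^2/(u-c)$. On the $j$-th bump we have $u-c\ge r_j/(2K)$. So over this interval
\[
\int\frac{|q|}{u-c}\,dy\le2K\sum_{j>n}\ell_j^{-1}e^{-18N_j}.
\]
Also $|a-a_{n+1}|\lesssim e^{-18N_{n+1}}$. Hence, for large $n$, the Weyl function $F$ of $u$ is finite and continuous on $[c_n,c_{n+1}]$, and
\[
|F-F_{n+1}|\le e^{-17N_{n+1}}\quad\text{on }[c_n,c_{n+1}].
\]
Thus $(-1)^nF(c_n)>0$ for all large $n$, and $F$ has a zero in each interval $(c_n,c_{n+1})$.
\end{proof}

\section{Counting the traveling wave families}

\begin{proof}[Proof of Theorems \ref{thmG} and \ref{thmS}]
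Let $\beta>\beta_+$. We have $\lambda_1(c)>0$ for very negative $c$, and $\lambda_1(c)\to-\infty$ as $c\to0^-$ by Lemma \ref{trans}(1). So for each $k\geq1$ there is $c_k$ with $\lambda_1(c_k)=-(2\pi k/T)^2$. These points are distinct, and $\theta=\infty$ by \eqref{count}.

Let $\beta\le\beta_+$. By Lemma \ref{trans}(2), only finitely many of the sets in \eqref{count} are nonempty. Proposition \ref{fin}(C) then gives Theorem \ref{thmG}. Cases (A) and (B) give parts (1) and (2) of Theorem \ref{thmS}. For the last two inclusions in (2), note that an interior $a\in Z$ with $u''(a)=\beta\le\beta_+$ forces $\beta=\beta_+$.

It remains to show that $\mathcal E$ is finite when $Z_*=\emptyset$. By part (1), $\mathcal E$ is bounded. Since $\lambda_1$ decreases in $\beta$, only finitely many wave numbers $\alpha=2\pi k/T$ contribute for all $\beta\in\mathcal E$ together. Fix one, and suppose $\Sigma_\alpha$ is infinite.

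By Hardy's inequality, $\phi\mapsto\phi/u$ is bounded from $H^1_0$ to $L^2$. Eigenfunctions $\phi_j=-G(q\phi_j/(u+\eps_j))$, normalized in $H^1$, are therefore bounded in $H^2$. A subsequence converges in $C^1$ to some $\phi\ne0$ with
\[
\phi+G\big((u''-\beta)\phi/u\big)=0 .
\]
The operator on the left is a compact perturbation of the identity on $H^1_0$, and it is analytic in $\beta$. It is injective for nonreal $\beta$, since an element of its kernel satisfies $\operatorname{Im}\beta\int|\phi|^2/u=0$. By the analytic Fredholm theorem, it has a kernel for only finitely many $\beta$ in any bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The change $u(y)\mapsto\mu^{-2}u(\mu y+y_0)$ preserves $\beta$ and replaces $\alpha$ by $\mu\alpha$. So it suffices to find the flows in some channel. Proposition \ref{constr} gives (1) for $m=1$ and (2) for $m=2$, with $T=2\pi/\alpha$, by \eqref{count}.

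For (3), reflect the flow of (2) evenly across its vertex $a$. The result is in $\Gev^s$, because $u-u(a)-\beta(y-a)^2/2$ is flat at $a$. The odd extensions of the eigenfunctions solve \eqref{RK} in the doubled channel.
\end{proof}

\section{Examples}

Theorem \ref{thmG} reduces the question for an analytic flow to evaluating \eqref{beta}. The following statements hold for every $T>0$ and $\beta\neq0$.
\begin{itemize}
\item For the Poiseuille flow $u=y^2$ on $[-1,1]$, we have $\theta<\infty$ if and only if $\beta\le2$.
\item For the Bickley jet $u=\operatorname{sech}^2y$ on $[-d,d]$, we have $\theta<\infty$ if and only if $\beta\ge-2$.
\item For $u=y^4$ on $[-1,1]$, we have $\beta_+=0$ and $\beta_-=-\infty$. So $\theta<\infty$ if and only if $\beta<0$.
\end{itemize}
In all three cases $u(y_1)=u(y_2)$, and the last flow has a degenerate critical point. Both features are excluded in the corresponding parts of \cite[Theorem 2.2]{LWZZ}.

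\end{document}
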